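\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Scan}{\textsc{Scan}}
\newcommand{\Create}{\textsc{Create}}
\newcommand{\Refuel}{\textsc{Refuel}}

\title{Online Search in an Unknown Graph, With and Without a Hint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A searcher starts at the root of a weighted undirected graph $G$ and must reach a target hidden at some vertex. It has no map, and learns the edges at a vertex only by going there. We give a single deterministic strategy whose competitive ratio, on every graph $G$, is within an absolute constant factor of the best ratio $\sigma(G)$ attainable by a randomized searcher that knows $G$. More precisely, a target at unknown distance $d$ is reached after walking $O(\tau/\eps)$, where $\tau$ is the length of a shortest tour of the vertices within distance $(1+\eps)d$ of the root, and the searcher visits no other vertex. The dependence on $\eps$ is optimal. The recent constant-competitive bound for online graph exploration is a special case.

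This determines, up to constant factors, the value of three kinds of hints in an unknown graph: i) the complete map improves the competitive ratio by at most a constant factor; ii) an untrusted route to the target gives consistency $1+\eta$ with robustness $O(\sigma(G)/\eta)$, which is tight; and iii) no fixed number of hint bits, even if trusted, improves on the guarantee $O(\sigma(G))$.
\end{abstract}

\section{Introduction}

In a search problem, a mobile {\em searcher} leaves from a {\em root} $O$ and looks for an immobile {\em target}. If $d(t)$ is the distance of the target $t$ from $O$, and $d(S,t)$ is the distance that a strategy $S$ walks before reaching $t$, then the {\em competitive ratio} of $S$ is
\[
\mathrm{cr}(S)=\sup_{t\neq O}\frac{d(S,t)}{d(t)}.
\]
The optimal deterministic ratio is $9$ on the line~\cite{BN}, and $1+2m^m/(m-1)^{m-1}$ on a star of $m$ rays~\cite{Gal,BCR}. Koutsoupias, Papadimitriou and Yannakakis~\cite{KPY} studied the same measure on an arbitrary graph that is known to the searcher.

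Angelopoulos~\cite{A21} asked how much a searcher gains from a {\em hint} that may be wrong. He measured a strategy by its {\em consistency}, the competitive ratio when the hint is correct, and by its {\em robustness}, the competitive ratio when the hint is adversarial. He studied the tradeoff between the two on the line, and proposed extending the framework to other search games. Later work treats stars~\cite{A23} and randomized strategies~\cite{ALP}. In these settings the environment is known, and so is the best ratio without a hint, which is the baseline for robustness.

\subsection{Searching without a map}

We consider an arbitrary weighted graph that the searcher does not know. We use the standard model of Kalyanasundaram and Pruhs~\cite{KP}: on visiting a vertex, the searcher learns the incident edges, their lengths, and the names of their other ends. The target lies at a vertex, and is recognized when that vertex is visited.

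Some graphs are hard to search even with a map, so the competitive ratio must be compared with a quantity that depends on the graph. Let $\sigma(G)$ be the infimum of $\sup_{t\ne O}\mathbb E[d(S,t)]/d(t)$ over all randomized strategies $S$ that are designed for $G$. The basic question is then whether {\em one strategy can have competitive ratio $O(\sigma(G))$ on every graph $G$}. Equivalently, is the whole map, given as a trusted hint, worth more than a constant factor?

Questions of this form were introduced by Fleischer {\em et al.}~\cite{FKKLT}. They gave constant factors for trees, for simple polygons, and for targets that may hide anywhere along the edges. Their negative results for targets at vertices concern a searcher that sees neither the lengths nor the far ends of the edges. For unweighted graphs, Duncan, Kobourov and Kumar~\cite{DKK} find a target at distance $d$ at a cost linear in the number of edges within distance $(1+\eps)d$, and Bouchard {\em et al.}~\cite{BDLP} remove the slack $\eps$ at the price of a factor $\log d$. These bounds pay for every edge of a ball, and this can be far more than the cost of visiting its vertices.

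The closest problem is {\em online graph exploration}, in which all vertices of a finite graph must be visited and the cost is compared with a shortest tour. Whether a constant ratio is possible was asked in 1994~\cite{KP}. Constant ratios were obtained for planar, bounded-genus and minor-free graphs~\cite{KP,MMS,BDHS}, while the general bound remained $O(\log n)$, also as the robustness of exploration with predictions~\cite{ELMNS}. Very recently, following sublogarithmic bounds~\cite{Bal,Kli}, Balig\'acs, Coester and Zbysi\'nski~\cite{BCZ} gave a constant-competitive algorithm for all graphs.

A guarantee for exploration bounds only the total cost, so it allows a target next to the root to be found last. Nor can one simply explore balls of growing radius. The searcher does not know which vertices lie in a ball: it has only upper bounds on distances, and a shortcut found in one place can lower these bounds in places it left long ago. Moreover, the cheap way to connect the vertices of a ball may pass outside the ball.

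\subsection{Contribution}

Let $\tau(D)$ be the length of a shortest closed walk from $O$ that visits all vertices $v$ with $d(v)\le D$. Our main result (Theorem~\ref{thm:main}) is a deterministic strategy that, given only $\eps\in(0,1]$, reaches every vertex $t$ of every graph at cost
\[
O\bigl(\tau((1+\eps)\,d(t))\,/\,\eps\bigr),
\]
and does so without visiting any vertex farther than $(1+\eps)d(t)$ from $O$. The factor $1/\eps$ is necessary, even with randomization (Theorem~\ref{thm:lower}). Taking for $t$ the last vertex visited in a finite graph recovers the theorem of~\cite{BCZ}. It also strengthens that theorem, since the searcher always knows a way back of length at most $1+\eps$ times the largest distance from $O$. We obtain the following for hints.

\medskip\noindent
{\em $\bullet$ \ The hint is the map.} Our strategy has competitive ratio $O(\sigma(G))$ on every graph (Theorem~\ref{thm:map}). This answers the question above.

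\medskip\noindent
{\em $\bullet$ \ The hint is the position of the target,} given as a route from $O$. For each $\eta\in(0,1]$ there is a strategy of consistency $1+\eta$ and robustness $O(\sigma(G)/\eta)$, and this is tight up to a constant factor (Theorems~\ref{thm:pos.upper} and~\ref{thm:pos.lower}).

\medskip\noindent
{\em $\bullet$ \ The hint is a $k$-bit string.} For every $k$, every deterministic strategy has consistency $\Omega(\sigma(G))$ on some graphs with arbitrarily large $\sigma(G)$ (Theorem~\ref{thm:bits}). Thus the best guarantee in terms of $\sigma(G)$ is already attained, up to a constant, with no hint.

\medskip

The proof of the main result has three ingredients. First, edges are grouped in levels by length, and an edge is crossed only from a {\em center} whose surroundings have been exhausted at all lower levels. This follows the blocking idea of~\cite{KP,MMS}. We bound the number of centers by a potential argument (Lemma~\ref{lem:count}), in the spirit of those used for light spanners~\cite{CW,LS}. Second, centers that wait for their turn are kept on walks that we call {\em threads}, and this limits the cost of moving between them. These two ingredients alone would reprove constant-competitive exploration. We claim no novelty for that statement, and although our proof does not use~\cite{BCZ}, this part of it may overlap with theirs in technique.

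The third ingredient is what turns exploration into search. Every center carries {\em fuel}, which is spent as the search spreads, and a center with too little fuel is left dormant. A dormant center may later obstruct a center of a higher level, and must then be refuelled. Postponed work is resumed in batches, as in~\cite{DKK}, but here this must be done at all scales at once. A constant overhead per scale would add up to a logarithmic factor. We avoid this by charging the trips at different scales to disjoint ranges of fuel values (Lemma~\ref{lem:cost}). The constants are large, and we have not tried to optimize them.

\section{Preliminaries}

The graph $G$ is connected and undirected, and each edge $e$ has a {\em length} $\omega(e)>0$. The graph may be infinite, but degrees are finite and each ball $B(D)=\{v: d(v)\le D\}$ is finite. The walk that defines $\tau(D)$ is allowed to leave $B(D)$. A {\em boundary edge} is an edge with exactly one visited end, called its {\em inner end}.

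For $j\in\mathbb Z$ let $w_j=32^j$. The {\em level} of an edge $e$ is the least $j$ with $\omega(e)\le w_j$, and its {\em weight} is this $w_j$. Thus the weight of a walk is at least its length, and at most $32$ times its length. The quantities $d$ and $\tau$ always refer to lengths. We also use two distances that refer to weights:
\begin{itemize}
\item $\Delta_j(u,v)$ is the least weight of a path from $u$ to $v$ whose edges all have level less than $j$. It is $\infty$ if there is no such path.
\item $\delta(u,v)$ is the least weight of a path from $u$ to $v$ whose vertices have all been visited. It is known to the searcher, and can only decrease with time.
\end{itemize}

A visited vertex $u$ is {\em $j$-clear} if every $v$ with $\Delta_j(u,v)\le 40w_j$ has been visited. By considering the first unvisited vertex on a path, we see that the searcher can test this property, and that the following hold.
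\begin{itemize}
\item[(F1)] If $u$ is $j$-clear and $\Delta_j(u,v)\le 40w_j$, then the searcher knows $\Delta_j(u,v)$, and $\delta(u,v)\le\Delta_j(u,v)$.
\item[(F2)] If $u$ is visited but not $j$-clear, then some boundary edge of level less than $j$ has an inner end $s$ with $\delta(u,s)\le 40w_j$.
\end{itemize}

\section{Searching without a hint}
\label{sec:main}

In this section we prove the main result. We give the upper bound first, and the matching lower bound in Section~\ref{sec:lower}.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that, for every $\eps\in(0,1]$, there is a deterministic strategy $S_\eps$ that satisfies
\[
d(S_\eps,t)\le \frac{C}{\eps}\,\tau\bigl((1+\eps)\,d(t)\bigr)
\]
for every graph and every target $t$. Until $t$ is reached, every visited vertex is joined to $O$ by a path of visited vertices of length at most $(1+\eps)d(t)$.
\end{theorem}

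\subsection{The strategy}

The strategy works in {\em rounds}, each of which starts and ends at $O$. In a round, the searcher selects an unvisited vertex $y$ that minimizes $d(y)$. All other vertices on a shortest path to $y$ are visited, so the searcher can identify $y$ and $d(y)$. It walks to $y$ along this path and declares $y$ a {\em seed} of level $J(y)$, where $J(y)$ is the largest integer $J$ such that
\begin{equation}
2000\,w_{J}\le \eps\, d(y).
\label{eq:seed}
\end{equation}
It then runs the procedure $\Scan(y)$ defined below, and returns to $O$ along the same path. Note that $d(y)$ and $J(y)$ do not decrease from one round to the next. All the structures that follow persist between rounds.

\paragraph{Centers.}
The strategy declares certain $j$-clear vertices to be {\em centers} of level $j$. Centers of different levels at the same vertex are distinct objects. A level-$j$ center $c$ is {\em live} if some level-$j$ boundary edge has an inner end $s$ with $\Delta_j(c,s)\le 20w_j$. All vertices this close to $c$ are visited when $c$ is created, so a center that is not live never becomes live.

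A {\em site} is a seed or a center. A site is either {\em active} or {\em dormant}. Seeds are active. A dormant center may become active, and an active site stays active. Each visited vertex $v\ne O$ has an {\em owner}, which is an active site $c$ such that
\begin{equation}
\delta(c,v)\le 21w_j,\qquad\text{where $j$ is the level of $c$.}
\label{eq:owner}
\end{equation}
A seed owns its own vertex. The other owners are assigned below.

\paragraph{Threads.}
A level-$j$ {\em thread} is a walk through visited vertices that the strategy keeps in memory. It has two ends, which may be at the same vertex. Suppose that the searcher is at a vertex $u$ where a level-$j$ thread $W$ has an end. To {\em advance} this end means the following.
\begin{quote}
If $W$ contains no live active center of level $j$, discard $W$. Otherwise, let $c$ be the first such center along $W$ from this end. Choose a level-$j$ boundary edge $sv$, with inner end $s$, such that $\Delta_j(c,s)\le 20w_j$. Walk along $W$ to $c$, then to $s$ by a path of weight at most $20w_j$, then to the new vertex $v$, and return to $u$ the same way. Make $c$ the owner of $v$. In $W$, replace the part from $u$ to $c$ by the walk from $v$ through $s$ to $c$.
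\end{quote}
After this the end is at $v$, and~\eqref{eq:owner} holds for $v$.

\paragraph{Fuel.}
The strategy keeps a rooted forest, to which nodes are only ever added. Each node $b$ belongs to a site, has the vertex and the level $\ell(b)$ of that site, and has a fixed {\em fuel} $\varphi(b)$. A site may receive several nodes over time, and the latest one is its {\em current node}. A node is {\em active} if its site was active on receiving it. A seed $y$ receives a node with no parent and with fuel $4w_{J(y)}$. The operations below will visibly maintain these properties:
\begin{itemize}
\item[(P1)] A new child is attached only to the current node of an active site. In particular, the node of a dormant center is a leaf.
\item[(P2)] Fuel does not increase from parent to child, and each active node has $\varphi(b)\ge w_{\ell(b)}$.
\item[(P3)] If $f$ is a dormant center of level $i$, then the parent of its node has fuel less than $2w_i$.
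\end{itemize}
For a dormant center $f$ of level $i$ and for $k>i$, the {\em head} $h_k(f)$ is the highest proper ancestor of the node of $f$ whose fuel is less than $4w_{k-1}$. It exists by (P3). By (P2), every active node in the subtree of $h_k(f)$ has level less than $k$. Subtrees always include their top node.

\paragraph{Operations.}
There are two operations. Each is executed from the searcher's current vertex $z$, by a closed walk.

\medskip\noindent
$\Create(u,j)$ is {\em enabled} if $u\neq O$ is $j$-clear, no level-$j$ center $c$ has $\Delta_j(u,c)\le 20w_j$, and $u$ is either an end of a level-$j$ thread or the inner end of a level-$j$ boundary edge. It is {\em near} $z$ if $\Delta_j(z,u)\le 40w_j$. It does the following.
\begin{enumerate}
\item Make $u$ a center of level $j$. Let $b$ be the current node of the owner of $u$. Give the new center a child of $b$ with fuel $\varphi(b)-w_j$. The center is active if $\varphi(b)\ge 2w_j$, and dormant otherwise.
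\item Extend to $u$ every end $v$ of a level-$j$ thread with $\Delta_j(u,v)\le 20w_j$, by a path of weight at most $20w_j$. If the new center is active, add a level-$j$ thread consisting of the single vertex $u$.
\item While two distinct level-$j$ threads have an end at $u$, join them there into one thread.
\item At most two ends of level-$j$ threads now remain at $u$. If there are any, walk to $u$, advance them one after the other, and return to $z$.
\end{enumerate}

\noindent
$\Refuel(c,f)$ is {\em enabled} if $c$ is an active site of some level $j$, $f$ is a dormant center of level less than $j$, and $\delta(c,f)\le 64w_j$. We call $j$ the level of the operation. It is {\em near} $z$ if $\delta(z,f)\le 104w_j$. It does the following.
\begin{enumerate}
\item Let $a=h_j(f)$. Let $Z$ be the set of sites of level less than $j$ whose current node is in the subtree of $a$, and let $Z_0$ be the set of dormant members of $Z$.
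\item For each $g\in Z_0$, of level $i$ say, form the chain
\[
g,\quad (i+1,h_{i+1}(g)),\quad (i+2,h_{i+2}(g)),\quad\ldots,\quad (j,a),\quad z .
\]
The pairs in these chains are the {\em groups used} by the operation. Since $h_k(g)$ determines $h_{k+1}(g)$, the union of the chains is a tree. Realize each edge of this tree by a least-weight path of visited vertices between the vertices concerned.
\item Make every member of $Z_0$ active. Give each member of $Z$ a new node, which is a child of the current node of $c$ and has the same fuel as that node.
\item Walk around the tree of step 2, using each of its edges twice. On first arriving at each $g\in Z_0$, add a thread of the level of $g$ consisting of the single vertex $g$, and advance its two ends.
\end{enumerate}

\paragraph{The procedure $\Scan(z)$.}
As long as some enabled operation is near $z$, choose one and execute it. Then follow the same closed walk a second time. During this second pass call $\Scan(v)$ once for each vertex $v$ that the operation visited for the first time, and once for each vertex $v$ at which it made a dormant center active, when passing that vertex. When no enabled operation is near $z$, return.

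\medskip
This completes the description. Between operations, the threads satisfy two invariants.
\begin{itemize}
\item[(I1)] Every live active center of level $j$ lies on a level-$j$ thread.
\item[(I2)] Every end of a level-$j$ thread is at a vertex $v$ that is owned by an active level-$j$ center, and has been there since $v$ was first visited. Moreover, $\Delta_j(v,c)>20w_j$ for every level-$j$ center $c$.
\end{itemize}
Indeed, a center is put on a thread when it becomes active, and an advance never removes a live active center from its thread. This gives (I1). An advance places an end at a vertex that was unvisited, and hence at $\Delta_j$-distance more than $40w_j$ from all existing level-$j$ centers. If a level-$j$ center is later created within $\Delta_j$-distance $20w_j$ of this vertex, steps 2--4 of $\Create$ remove the end from it. This gives (I2).

\subsection{Confinement and progress}

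We first show that fuel limits how far the search can spread. For an active node $b$, define
\[
\Psi(b)=100\,\bigl(\varphi(b)+w_{\ell(b)}\bigr).
\]
Note that $\Psi(b)=500w_{J(y)}$ if $b$ is the node with no parent that belongs to a seed $y$, and that $\Psi(h_k(f))\le 500w_{k-1}$ for every head.

\begin{lemma}
\label{lem:confine}
Let $b$ be an active node. If $v$ is the vertex of a node in the subtree of $b$, or if $v$ is owned by the site of an active node in this subtree, then $\delta(b,v)\le\Psi(b)$.
\end{lemma}

\begin{proof}
We show that $\delta(p,q)\le\Psi(p)-\Psi(q)$ whenever $q$ is an active child of $p$. The lemma follows by summing along a path of the forest. For the last step to an owned vertex we use~\eqref{eq:owner} and $21w_{\ell(p)}\le\Psi(p)$, and we note that the vertex of a node that is not active is owned by the site of its parent.

We use induction on the order in which nodes are added. Let $j=\ell(p)$ and $i=\ell(q)$. If $q$ was added by $\Create$, then $\delta(p,q)\le 21w_j$, while $\Psi(p)-\Psi(q)=100(w_i+w_j-w_i)=100w_j$.

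Suppose that $q$ was given to $g\in Z$ by $\Refuel(c,f)$. Then $i<j$. By induction the lemma applies to the subtree of $a=h_j(f)$ before the operation, so
\[
\delta(p,q)\le\delta(c,f)+\delta(f,a)+\delta(a,g)\le 64w_j+1000w_{j-1}<96w_j .
\]
On the other hand, $\Psi(p)-\Psi(q)=100(w_j-w_i)>96w_j$.
\end{proof}

\begin{corollary}
\label{cor:confine}
At any time, let $y$ be the latest seed and let $J=J(y)$.
\begin{itemize}
\item[(a)] Every visited vertex is joined to $O$ by a path of visited vertices of length at most $d(y)+500w_J$.
\item[(b)] Every active site $c$ has a level $j\le J$, and $\delta(O,c)>64w_j$.
\item[(c)] If a group $(k,b)$ is used by some operation, then $b$ has a parent.
\end{itemize}
\end{corollary}

\begin{proof}
Every visited vertex other than $O$ is owned by an active site. By Lemma~\ref{lem:confine} it is within $\delta$-distance $500w_{J(y')}$ of some seed $y'$, which gives (a).

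Let the current node of $c$ lie in the tree of the seed $y_1$. Then $w_j\le 4w_{J(y_1)}$ by (P2), so $j\le J(y_1)\le J$. By~\eqref{eq:seed}, $\delta(O,c)\ge d(y_1)-500w_{J(y_1)}\ge 1500w_j$. This gives (b).

For (c), consider $\Refuel(c,f)$ with $c$, $j$ and $y_1$ as above, and let the node of $f$ lie in the tree of the seed $y_2$. Then
\[
d(y_1)\le d(y_2)+500w_{J(y_2)}+64w_j+500w_{J(y_1)}\le \tfrac54 d(y_2)+\tfrac{564}{2000}\,d(y_1).
\]
Hence $d(y_1)\le 2d(y_2)$, and so $j\le J(y_1)\le J(y_2)+1$. The top node of the tree of $y_2$ therefore has fuel at least $4w_{j-1}$. Every group $(k,b)$ used by the operation has $b$ in this tree, with $\varphi(b)<4w_{k-1}\le 4w_{j-1}$.
\end{proof}

By (a), only finitely many vertices are visited in a round. Each $\Create(u,j)$ makes a new center at a vertex that has an edge of level $j$, and each $\Refuel$ makes a dormant center active. Hence every round ends. Since balls are finite, every vertex is eventually visited.

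The procedure $\Scan$ looks only at operations near the searcher. The next lemma shows that nothing is missed.

\begin{lemma}
\label{lem:quiet}
At the end of a round, no operation is enabled.
\end{lemma}

\begin{proof}
Suppose that one is. We find a call $\Scan(z)$ such that the operation was enabled and near $z$ when this call returned, which is impossible.

If the operation is $\Create(u,j)$, let $z$ be the last vertex to be visited among those with $\Delta_j(u,z)\le 40w_j$. Then $z\ne O$, because $u\ne O$. Once $z$ is visited, $u$ is $j$-clear. The other conditions hold at the end of the round, and so they have held between operations ever since $u$ was visited; for an end of a thread this is part of (I2). The call $\Scan(z)$ that follows the first visit to $z$ is as required.

If the operation is $\Refuel(c,f)$, of level $j$, fix a path $P$ of visited vertices from $c$ to $f$ of weight at most $64w_j$. Consider the last of the following events: the creation of $f$, the moment at which $c$ becomes an active site, and the first visits to the vertices of $P$. From then on the operation is enabled. There are two cases.

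Suppose that the last event is the first visit to a vertex $z$ of $P$, or that it is $z=c$ becoming a seed or being made active by $\Refuel$. Then $\Scan(z)$ is called afterwards, and $\delta(z,f)\le 64w_j$. Otherwise the last event is the creation of $c$ or of $f$ by an operation $\Create$, executed in some call $\Scan(z)$. Then $\delta(z,f)\le 40w_j+64w_j$ by (F1), and this call is as required.
\end{proof}

\begin{lemma}
\label{lem:progress}
At the end of a round, let $c$ be an active site of level $j$, and let $s$ be the inner end of a boundary edge of level $i<j$. Then $\delta(c,s)>64w_j-42w_i$.
\end{lemma}

\begin{proof}
Take a counterexample in which $i$ is least, over all choices of $c$. By Corollary~\ref{cor:confine}(b), $s\neq O$. If $s$ is not $i$-clear, (F2) gives a boundary edge of level $i'<i$ whose inner end is within $\delta$-distance $64w_j-2w_i\le 64w_j-42w_{i'}$ of $c$. This contradicts the choice of $i$. So $s$ is $i$-clear.

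By Lemma~\ref{lem:quiet}, $\Create(s,i)$ is not enabled. Hence there is a level-$i$ center $c'$ with $\Delta_i(c',s)\le 20w_i$. This center is live, and $\delta(c,c')\le 64w_j$. Since $\Refuel(c,c')$ is not enabled, $c'$ is active. By (I1) there is a level-$i$ thread. Let $v$ be one of its ends, and let $c''$ be the active level-$i$ center that owns $v$.

Since $\Create(v,i)$ is not enabled, (I2) implies that $v$ is not $i$-clear. By (F2) and~\eqref{eq:owner}, some boundary edge of level $i'<i$ has its inner end within $\delta$-distance $61w_i\le 64w_i-42w_{i'}$ of $c''$. This again contradicts the choice of $i$.
\end{proof}

\begin{corollary}
\label{cor:seeds}
If $Y$ is a set of seeds contained in $B(D)$, then $\sum_{y\in Y}d(y)=O(\tau(D)/\eps)$.
\end{corollary}

\begin{proof}
Let $y$ be a seed and $J=J(y)$. A path from $y$ of length at most $w_{J-1}$ has weight at most $w_J$, and its edges have level less than $J$. By Lemma~\ref{lem:progress}, all its vertices are visited by the end of the round of $y$. By the choice of $J$ we have $w_{J-1}>\gamma\, d(y)$, where $\gamma=\eps/(2000\cdot 32^2)$.

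Hence any later seed $y'$ is at distance more than $\gamma\, d(y)$ from $y$. It is also at distance at least $d(y')-d(y)$ from $y$. Using the first bound when $d(y')\le 2d(y)$, and the second otherwise, the distance is at least $\frac{\gamma}{4}(d(y)+d(y'))$. Now list $O$ and the members of $Y$ in the order of their first appearance on a walk that attains $\tau(D)$. Summing the distances between consecutive terms gives $\tau(D)\ge\frac{\gamma}{4}\sum_{y\in Y}d(y)$.
\end{proof}

\subsection{Counting the centers}

Every center of level $j$ is incident to a level-$j$ edge that is a shortcut with respect to the lower levels. The following lemma shows that there can be few such points, counted over all levels together. In its statement and proof, $\Delta_j$ is measured in $H$.

\begin{lemma}
\label{lem:count}
Let $H$ be a finite connected graph whose edges have weights in $\{w_j: j\in\mathbb Z\}$, and let $M$ be the weight of a minimum spanning tree of $H$. For each $j$, let $X_j$ be a set of vertices such that
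\begin{itemize}
\item[(i)] $\Delta_j(x,x')>20w_j$ for all distinct $x,x'\in X_j$, and
\item[(ii)] each $x\in X_j$ is joined by a level-$j$ edge to a vertex $p(x)$ with $\Delta_j(x,p(x))>20w_j$.
\end{itemize}
Then $\sum_j w_j|X_j|\le 21M$.
\end{lemma}

\begin{proof}
Let $H_j$ be the spanning subgraph formed by the edges of level less than $j$. Let $m_j$ be the number of components of $H_j$ minus that of $H_{j+1}$. By Kruskal's algorithm, $\sum_j m_jw_j=M$.

A {\em $j$-skeleton} is a forest in $H_j$ that has exactly one tree in each component of $H_j$, and is within $\Delta_j$-distance $w_j/2$ of every vertex. If $j$ is the lowest level in $H$, the set of all vertices is a $j$-skeleton of weight $0$. We show how to turn a $j$-skeleton $T$ into a $(j+1)$-skeleton while increasing the weight by at most
\begin{equation}
7m_jw_j-\tfrac13\, w_j|X_j|.
\label{eq:step}
\end{equation}
Since weights are nonnegative, summing~\eqref{eq:step} over all levels proves the lemma. Write $w=w_j$ and $\Delta=\Delta_j$.

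\smallskip\noindent
{\em Pruning.} Root each tree of $T$. Keep the roots, and the vertices that have a descendant at tree distance at least $w$. Call the resulting forest $T'$, and let $\lambda$ be the number of its non-root leaves. Below each such leaf we have removed a path of weight at least $w$, so the weight has dropped by at least $\lambda w$. At most $\lambda$ vertices have degree three or more in $T'$. A removed vertex is within $w+w/32$ of $T'$. So for each vertex $v$ of $H$ we can fix a vertex $\pi(v)$ of $T'$ with $\Delta(v,\pi(v))\le 2w$.

\smallskip\noindent
{\em Connecting.} The {\em link} of a level-$j$ edge $uv$ is an auxiliary edge of weight $5w$ between $\pi(u)$ and $\pi(v)$. It can be realized by a walk in $H_{j+1}$ of weight at most $5w$. Add $m_j$ links to $T'$, so as to obtain a forest with one tree for each component of $H_{j+1}$.

\smallskip\noindent
{\em Selecting.} By (i) and (ii), for each $x\in X_j$ at most one member of $X_j$ is within $\Delta$-distance $10w$ of $p(x)$, and this member is not $x$. A loopless digraph of out-degree at most one is $3$-colorable. Hence there is $X'\subseteq X_j$ with $|X'|\ge|X_j|/3$, such that $\Delta(p(x),x')>10w$ for all $x,x'\in X'$.

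For $x\in X'$ let $U_x=\{v:\Delta(x,v)<8w\}$. These sets are disjoint, $\pi(x)\in U_x$, and none of them contains $\pi(p(x'))$ for any $x'\in X'$. Remove from $X'$ each $x$ for which $U_x$ contains a vertex of degree three or more in $T'$, or an end of one of the $m_j$ links. At least $|X_j|/3-\lambda-2m_j$ members remain.

\smallskip\noindent
{\em Exchanging.} Treat the remaining $x$ one at a time. Consider the path from $\pi(x)$ to $\pi(p(x))$ in the current forest, and let $Q$ be its initial part, up to the first vertex outside $U_x$. Delete the edges and the interior vertices of $Q$, and add the link of the edge $xp(x)$.

This is well defined, because each step deletes vertices only from its own set $U_x\setminus\{\pi(x)\}$, so that $\pi(x)$ and $\pi(p(x))$ are always present and lie in the same tree. No earlier link has an end in $U_x$. Therefore $Q$ consists of edges of $T'$, and its interior vertices have degree two in the current forest. It follows that we still have a forest with one tree for each component of $H_{j+1}$. The weight of $Q$ is at least $8w-2w$, so the step lowers the weight by at least $w$. Each deleted vertex is within $\Delta$-distance $10w$ of $\pi(x)$, which is never deleted.

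\smallskip
Finally, replace the links by their walks, and take a spanning tree of each resulting connected subgraph. Every vertex of $H$ is within $\Delta$-distance $12w\le w_{j+1}/2$ of this forest, so it is a $(j+1)$-skeleton. The weight has grown by at most $-\lambda w+5m_jw-(|X_j|/3-\lambda-2m_j)w$, which equals~\eqref{eq:step}.
\end{proof}

\subsection{The cost of the search}

Consider the execution up to the end of some round. Let $y$ be the last seed and $J=J(y)$. Let $X_j$ be the set of level-$j$ centers, active or dormant, and define
\[
N=\sum_{j\le J}w_j|X_j| .
\]

\begin{lemma}
\label{lem:cost}
The total length walked inside calls to $\Scan$ is $O(N)$.
\end{lemma}

\begin{proof}
The closed walk of each operation is followed twice, so it suffices to bound the total weight of these walks. By Corollary~\ref{cor:confine}(b) there are no active sites, and hence no threads, of level above $J$. So operations of those levels involve no movement. We bound three kinds of movement.

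\smallskip\noindent
{\em Advances.} At most two advances occur when a center is created, and at most two when it turns from dormant to active. Thus there are at most $4|X_j|$ advances at level $j$. Each adds a walk of weight at most $21w_j$ to a thread. The end that it places is later extended at most once, by at most $20w_j$. Joining threads adds nothing. So the total weight ever added to level-$j$ threads is at most $164w_j|X_j|$. An advance walks at most $42w_j$, plus twice the weight that it removes from a thread. All advances together therefore cost $O(N)$.

\smallskip\noindent
{\em Trips in $\Create$.} Walking from $z$ to $u$ and back costs at most $80w_j$ for each center of level $j\le J$. The total is $O(N)$.

\smallskip\noindent
{\em Trees in $\Refuel$.} Consider the tree in step 2 of an operation of level $j$, rooted at $z$. We bound the edge from each of its members to the next term of its chain, using Lemma~\ref{lem:confine}. For $g\in Z_0$ of level $i$, this edge has weight at most $500w_i$. A center belongs to $Z_0$ only once, so these edges cost $O(N)$ in all. For a group $(k,b)$ with $k<j$, the edge has weight at most $500w_k$. For the group $(j,a)$ it has weight at most $104w_j+500w_{j-1}\le 500w_j$. It therefore remains to show that
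\begin{equation}
\sum w_k=O(N),
\label{eq:groups}
\end{equation}
where the sum is over all uses of groups $(k,b)$ by all operations.

First, a group is used at most once. Suppose that $(k,b)$ is used by an operation of level $j\ge k$ with head $a$. Then $b$ is in the subtree of $a$. All active nodes in this subtree have level less than $j$. So after the operation, the subtree contains no current node of an active site, and no current node of a dormant center of level less than $j$. By (P1) it never gains a node again. A later use of $(k,b)$ would need a dormant center of level less than $k$ in the subtree of $b$, and there is none.

Second, we charge the groups to fuel. Let $I_k=[2w_{k-1},4w_{k-1}]$. To each active node $q$ that has a parent $p$, assign the interval $[\varphi(q),\varphi(p)]$. Its size is $w_{\ell(q)}$ if $q$ was added by $\Create$, and $0$ if $q$ was added by $\Refuel$. Thus the sizes of all these intervals sum to at most $N$.

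Let $(k,b)$ be a used group, say $b=h_k(g)$. By Corollary~\ref{cor:confine}(c), $b$ has a parent, and by the definition of a head this parent has fuel at least $4w_{k-1}$. By (P3), the parent of the dormant node of $g$ has fuel less than $2w_{k-1}$. Hence the intervals of the active nodes in the subtree of $b$ cover $I_k$. For a fixed $k$, distinct groups have disjoint subtrees. For distinct $k$, the intervals $I_k$ are disjoint. So no point of the interval of any node is counted for two groups, and $\sum 2w_{k-1}\le N$. This proves~\eqref{eq:groups}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the execution up to the end of the round in which $t$ is first visited, with $y$, $J$ and $N$ as above. Since $t$ was unvisited when $y$ was selected, $d(y)\le d(t)$. Let $D=(1+\eps)d(t)$. By~\eqref{eq:seed}, we have $d(y)+501w_J\le D$. Corollary~\ref{cor:confine}(a) now gives the second assertion of the theorem. It also shows that $B(D)$ contains both ends of each edge of level at most $J$ that has a visited end.

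We check the hypotheses of Lemma~\ref{lem:count} in $G$, for $j\le J$. Condition (i) holds by the enabling rule of $\Create$. For (ii), consider the moment at which $x\in X_j$ was created. If $x$ was the inner end of a level-$j$ boundary edge, let $p(x)$ be the other end. It was unvisited and $x$ was $j$-clear, so $\Delta_j(x,p(x))>40w_j$. Otherwise $x$ was an end of a level-$j$ thread. Then $x$ was first visited by an advance, through a level-$j$ edge $sx$ with $\Delta_j(c,s)\le 20w_j$ for some $j$-clear center $c$. Since $x$ was unvisited before that advance, $\Delta_j(c,x)>40w_j$. Hence $\Delta_j(s,x)>20w_j$, and we let $p(x)=s$.

Let $H$ consist of a closed walk that attains $\tau(D)$, together with all the edges $xp(x)$. These edges have both ends on the walk, so $H$ has a spanning tree of weight at most $32\tau(D)$. Distances in $H$ are at least those in $G$, so (i) and (ii) hold in $H$. Lemma~\ref{lem:count} gives $N\le 21\cdot 32\,\tau(D)$.

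By Lemma~\ref{lem:cost}, the calls to $\Scan$ cost $O(\tau(D))$. By Corollary~\ref{cor:seeds}, the trips between $O$ and the seeds cost $O(\tau(D)/\eps)$.
\end{proof}

\subsection{The lower bound}
\label{sec:lower}

The dependence on $\eps$ cannot be improved, even for strategies that may leave the ball. In particular, the slack $\eps$ cannot be dropped.

\begin{theorem}
\label{thm:lower}
For every $\eps\in(0,1]$ and every randomized strategy $S$, there are a finite graph and a target $t$ such that $\mathbb E[d(S,t)]\ge\tau((1+\eps)d(t))/(60\eps)$.
\end{theorem}

\begin{proof}
Let $n=\lceil 1/\eps\rceil$ and $K=\lceil n/\eps\rceil$. Join $O$ to vertices $v_1,\ldots,v_n$ by edges of length $1$. Give each $v_i$ its own $K$ further neighbors, by edges of length $2\eps$. For each $i$, choose one of these $K$ neighbors uniformly at random, call it {\em special}, and join it to a common hub by an edge of length $2\eps$. Independently, choose the target uniformly among the $v_i$. Then $B(1+\eps)=\{O,v_1,\ldots,v_n\}$, and moving between the $v_i$ through the hub shows that $\tau(1+\eps)\le 2+8\eps(n-1)\le 10$.

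Fix a deterministic strategy, and run it for length $n/2$ in the graph that has no hub and no target. It visits at most $n/2$ of the $v_i$, and at most $n/(4\eps)$ of their further neighbors. With probability at least $3/4$ none of these neighbors is special, and independently, with probability at least $1/2$ the target is not among the visited $v_i$. When both events occur, the real run begins in the same way. The expected cost is thus at least $3n/16\ge\tau(1+\eps)/(60\eps)$. Averaging over the random choices of $S$ completes the proof.
\end{proof}

\section{Hint is the map}

We now compare the strategy $S_1$ of Theorem~\ref{thm:main} with searchers that know the graph. We use the following standard fact~\cite{AKR,GW}. Let $R$ be a set of vertices in a finite graph, and let $x_e\ge0$ be numbers such that the edges of each cut that separates two vertices of $R$ have total $x$-value at least $1$. Then some tree that contains $R$ has length at most $2\sum_e\omega(e)x_e$.

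\begin{theorem}
\label{thm:map}
On every graph $G$, the deterministic strategy $S_1$ has competitive ratio at most $32C\,\sigma(G)$, where $C$ is the constant of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Let $s>\sigma(G)$, and take a randomized strategy for $G$ with ratio at most $s$. Fix $D>0$, and let $x_e$ be twice the probability that the edge $e$ is traversed within the first $2sD$ units of length. Only edges inside the finite ball $B(2sD)$ have $x_e>0$, and $\sum_e\omega(e)x_e\le 4sD$.

By Markov's inequality, each vertex of $B(D)$ is reached within length $2sD$ with probability at least $1/2$. So each cut that separates $O$ from a vertex of $B(D)$ has $x$-value at least $1$. By the fact above, some tree of length at most $8sD$ contains $B(D)$. Letting $s$ tend to $\sigma(G)$, we obtain $\tau(D)\le 16\sigma(G)D$. Theorem~\ref{thm:main} then gives $d(S_1,t)\le C\tau(2d(t))\le 32C\sigma(G)\,d(t)$.
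\end{proof}

\section{Hint is the position of the target}

In an unknown graph, we let the hint describe a position by a route. It consists of a sequence of vertex names and a number $h$. It is correct if the sequence is a shortest path from $O$ to the target and $h$ is its length.

\begin{theorem}
\label{thm:pos.upper}
For every $\eta\in(0,1]$ there is a deterministic strategy that has, on every graph $G$, consistency at most $1+\eta$ and robustness $O(\sigma(G)/\eta)$.
\end{theorem}

\begin{proof}
Follow $S_1$ as far as possible within length $\eta h/2$, and retrace the walk to $O$. Follow the route as long as its edges exist and the length covered is at most $h$, and retrace it. Then run $S_1$ from the beginning.

If the hint is correct, the cost is at most $(1+\eta)h$. For an arbitrary hint, if $d(S_1,t)\le\eta h/2$ then the cost is $d(S_1,t)$. Otherwise it is at most $\eta h+2h+d(S_1,t)\le(3+4/\eta)\,d(S_1,t)$. Theorem~\ref{thm:map} completes the proof.
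\end{proof}

On the line, the exact tradeoff was determined in~\cite{A21}. A simple argument on stars shows that the product of $\sigma(G)$ and $1/\eta$ is unavoidable in general.

\begin{theorem}
\label{thm:pos.lower}
Let $G$ be the star with $m\ge2$ infinite rays made of unit edges, for which $\sigma(G)=\Theta(m)$. Every deterministic strategy of consistency $1+\eta$ on $G$ has robustness at least $4(m-1)/\eta$, even if it knows $G$.
\end{theorem}

\begin{proof}
We have $\sigma(G)=O(m)$ by~\cite{Gal,BCR}, and $\sigma(G)\ge m/2$ because $O$ has $m$ neighbors. Let the hint point to the vertex at distance $h$ on the first ray. Unless it finds the target earlier, the searcher reaches this vertex after walking at most $\eta h$ on the other rays. One of these rays has then been searched only to a depth $x\le\eta h/(2(m-1))$. A target at depth $x+1$ on that ray costs at least $2h$. The bound follows by letting $h$ tend to infinity.
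\end{proof}

\section{Hint is a $k$-bit string}

Last, let the hint be any $k$-bit function of the graph and the target. A deterministic strategy with such a hint is a family of $2^k$ strategies without one, and a correct hint selects the best of them for the given graph and target. Theorem~\ref{thm:map} gives consistency and robustness $O(\sigma(G))$ with $k=0$. A counting argument, of the kind that is usual in advice complexity, shows that no fixed $k$ does better.

\begin{theorem}
\label{thm:bits}
Let $k\ge0$, and let $m$ be a positive multiple of $16$. For every deterministic strategy with a $k$-bit hint, there is a tree $G$ with $m/2\le\sigma(G)\le 2m$ on which its consistency is at least $m/16$.
\end{theorem}

\begin{proof}
Let $L=k+1$ and $u_0=O$. For $0\le i<L$, give $u_i$ exactly $m$ children, by unit edges and with names fixed in advance, and choose $u_{i+1}$ uniformly among them. The target is $u_L$. A searcher with the map can visit the leaves at $u_i$ and then move to $u_{i+1}$, so $\sigma(G)\le 2m$. As before, $\sigma(G)\ge m/2$.

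Fix one of the $2^k$ strategies. Call $i$ {\em lucky} if $u_{i+1}$ is among the first $m/16$ children of $u_i$ that the strategy visits. Given $u_1,\ldots,u_i$, this has probability at most $1/16$. So at least $L/2$ indices are lucky with probability at most $2^L\cdot16^{-L/2}=2^{-L}$. Since $2^k\cdot 2^{-L}<1$, there is a tree on which each of the $2^k$ strategies has more than $L/2$ unlucky indices. Each unlucky index costs at least $2\cdot m/16$. Thus, whatever the hint, the searcher walks at least $mL/16$ to reach a target at distance $L$.
\end{proof}

\end{document}
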